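\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\trasdim}{trasdim}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}

\begin{document}
\title{On Rips Graphs and Decomposition Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a metric space of bounded geometry has both asymptotic property C and finite decomposition complexity as soon as each of its Rips graphs has finite asymptotic dimension. For arbitrary metric spaces of transfinite asymptotic dimension at most $\omega$, we show that asymptotic property C implies finite decomposition complexity. As an application, every box space of a finitely generated virtually solvable group has finite decomposition complexity.
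\end{abstract}

\maketitle

\section{Introduction}
Two much studied weakenings of Gromov's finite asymptotic dimension \cite{gromov} are asymptotic property C, due to Dranishnikov \cite{dranishnikov}, and finite decomposition complexity (FDC), due to Guentner, Tessera and Yu \cite{gty1}. The latter was designed for topological rigidity, and it implies the bounded Borel conjecture for spaces of bounded geometry. To compare the two, Dranishnikov and Zarichnyi \cite{dz} introduced straight finite decomposition complexity (sFDC) and proved
$$\textit{asymptotic property C} \implies sFDC \impliedby FDC, \qquad sFDC \implies \textit{property A}.$$
The difficulty in passing from asymptotic property C to FDC is the order of the choices. For asymptotic property C all scales are known in advance. For FDC the first decomposition must be made before the later scales are revealed.

The basic infinite dimensional examples are increasing unions of finite dimensional groups. These have FDC \cite{gty2}. Asymptotic property C was proved for $\bigoplus \mathbb{Z}$ by Yamauchi \cite{yamauchi}, and for restricted products of finite dimensional groups by Davila \cite{davila}. At each scale $r$ such a space falls apart into $r$-disjoint finite dimensional pieces. This feature is lost in quotients, where a piece can wrap around and fill the whole space. What may survive is that the graph joining points at distance at most $r$, the Rips graph, is finite dimensional in its own path metric. Our main result is that this much weaker condition is enough. For spaces of bounded geometry we prove
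\begin{equation}
\begin{aligned}
\trasdim \leq \omega & \implies \textit{finite dimensional Rips graphs} \\
& \implies \textit{asymptotic property C and FDC}, \notag
\end{aligned}
\end{equation}
where $\trasdim$ is Radul's transfinite asymptotic dimension \cite{radul}. No bound on the dimensions of the Rips graphs is assumed. In section 3 we obtain asymptotic property C, in the sharper form $\trasdim \leq \omega+1$. In section 4 we obtain FDC. We also show there, without assuming bounded geometry, that $\trasdim \leq \omega$ implies FDC.

In section 5 we deduce that Cayley graphs of bounded degree of solvable groups of bounded derived length have FDC uniformly. Lubotzky and Weiss \cite{lw} showed that such graphs never form expanders. In particular all box spaces of virtually solvable groups have FDC. Zhang \cite{zhang} proved sFDC for box spaces of elementary amenable groups and asked for nontrivial box spaces with FDC. Box spaces of virtually nilpotent groups have finite asymptotic dimension \cite{swz}, \cite{dt}. As far as we know, those of $\mathbb{Z} \wr \mathbb{Z}$ are the first infinite dimensional examples.

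Our main result is a coarse counterpart of the union theorem for Borel asymptotic dimension in \cite{cjmst}. The use of many disjoint walls in section 3 goes back to Kolmogorov and Ostrand \cite{ostrand}. Assigning different walls to different colors of a second cover is the idea of \cite{yamauchi}, also used in \cite{davila}. Those two papers rely on a product structure, which we replace by an iteration that roughly halves the number of colors at each step. The one dimensional remainder in Theorem \ref{twometrics} resembles the one in Levin's theorem on finite dimensional maps \cite{levin}.

Our comparison of the two properties is partial. We do not decide here whether asymptotic property C implies FDC in general, or whether sFDC implies asymptotic property C.

\section{Preliminaries}
All metrics take values in $\{0,1,2,\dots\} \cup \{\infty\}$. Rounding a metric up to an integer changes none of the properties we consider. We identify a metric family with its disjoint union, in which distinct members are at infinite distance. Conditions on a family are therefore always uniform. We write $N_t(A) = \{x : d(x,A) \leq t\}$. A space has \textit{bounded geometry} if for each $r$ the balls of radius $r$ have uniformly bounded cardinality.

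An \textit{$r$-chain} is a finite sequence of points with consecutive distances at most $r$. The \textit{$r$-components} of $A \subset X$ are the classes of points joined by $r$-chains in $A$. We call $A$ \textit{$r$-small} if its $r$-components have uniformly bounded diameter. When $X$ carries several metrics we say \textit{$r$-small for $d$}, and then both the chains and the diameters are measured with $d$.

Thus $\asdim X \leq n$ means that for every $r$, $X$ is a union of $n+1$ sets which are $r$-small. The space $X$ has \textit{asymptotic property C} if for every sequence $R_0 \leq R_1 \leq \dots$ it is a finite union $A_0 \cup \dots \cup A_n$ in which each $A_i$ is $R_i$-small.

Radul \cite{radul} attached an ordinal $\trasdim X$ to every space with asymptotic property C. We only need the following case of his definition.

\begin{definition}
Let $k \geq 0$ be an integer. Then $\trasdim X \leq \omega + k$ if for every $r$ there is $c \geq 1$ such that, for every $R$, $X$ is a union of $k+1$ sets which are $r$-small and $c$ sets which are $R$-small.
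\end{definition}

Taking $r = R_k$ and then $R = R_{k+c}$ shows that this implies asymptotic property C.

A metric family $\mathcal{X}$ is \textit{$r$-decomposable} over a family $\mathcal{Y}$ if each member of $\mathcal{X}$ is a union of two sets, each of which is a union of members of $\mathcal{Y}$ at mutual distances greater than $r$.

\begin{definition}
The families with \textit{finite decomposition complexity} form the smallest class $\mathfrak{D}$ with two properties. It contains the uniformly bounded families, and it contains $\mathcal{X}$ whenever, for every $r$, $\mathcal{X}$ is $r$-decomposable over some family in $\mathfrak{D}$.
\end{definition}

We use the following results of Guentner, Tessera and Yu \cite[sections 3 and 4]{gty2}.

\begin{thm}\label{gty}
\begin{enumerate}
\item A family of finite asymptotic dimension has FDC.
\item A family which coarsely embeds into a family with FDC has FDC.
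\item Let $f : \mathcal{X} \to \mathcal{Y}$ be a $1$-Lipschitz map of families. Suppose that $\mathcal{Y}$ has FDC and that, for every $w$, the family of preimages of sets of diameter at most $w$ has FDC. Then $\mathcal{X}$ has FDC.
\end{enumerate}
\end{thm}

The \textit{Rips graph} of $(X,d)$ at scale $r \geq 1$ has vertex set $X$ and an edge between any two distinct points at distance at most $r$. Put
$$d_r(x,y) = \inf \Big\{ \sum_{i} d(x_i,x_{i+1}) : x = x_0, x_1, \dots , x_k = y \text{ is an $r$-chain} \Big\}.$$
This metric is bi-Lipschitz equivalent to the path metric of the Rips graph. For $r \leq R$ we have $d \leq d_R \leq d_r$, and the $r$-chains for $d$ and for $d_r$ are the same.

\begin{definition}
A metric space $X$ has \textit{finite dimensional Rips graphs} if $\asdim (X,d_r) < \infty$ for every $r$.
\end{definition}

The $r$-components of such a space need not be finite dimensional for $d$. For example, take a path along the edges of the grid $2^k\{0,\dots,m\}^k$ which visits each grid vertex once. Let $X_{k,m} \subset \mathbb{Z}^k$ be its set of integer points, with the $\ell^1$ metric. If $2^k > r$, then $(X_{k,m},d_r)$ is an interval of integers. For the finitely many other $k$, the metric $d_r$ is uniformly quasi-isometric to the $\ell^1$ metric. So the family $\{X_{k,m}\}$ has bounded geometry and finite dimensional Rips graphs. But each member is a single $1$-component, and the family has infinite asymptotic dimension.

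Part (2) of the next lemma is the usual saturated union argument, see \cite{bd}.

\begin{lem}\label{basic}
\begin{enumerate}
\item If $A$ is $(r+2t)$-small, then $N_t(A)$ is $r$-small.
\item If the $r$-components of $F$ have diameter at most $M$ and $A$ is $(M+2r)$-small, then $A \cup F$ is $r$-small.
\item Let $\delta \leq \rho$ be metrics on $X$, where $\delta$ has bounded geometry. A set which is $r$-small for $\delta$ is $r$-small for $\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), moving each point of an $r$-chain in $N_t(A)$ by at most $t$ gives an $(r+2t)$-chain in $A$. For (2), consider an $r$-chain in $A \cup F$. Each stretch of it outside $A$ has diameter at most $M$. So its points in $A$, if there are any, form an $(M+2r)$-chain, and all its other points are within $M+r$ of these. For (3), an $r$-component for $\rho$ lies in an $r$-component for $\delta$. Hence it has at most $V$ points for some fixed $V$, and its $\rho$-diameter is at most $rV$.
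\end{proof}

\section{Asymptotic Property C}
We first compare two metrics $\delta \leq \rho$ on a set $X$. We assume that $\delta$ has bounded geometry and that $\asdim(X,\delta) \leq D < \infty$. Let $H(q,c)$ be the following statement:
\begin{quote}
for every $R$, $X$ is a union of $q$ sets which are $R$-small for $\rho$ and $c$ sets which are $R$-small for $\delta$.
\end{quote}
Empty sets are allowed, so $H(q,D+1)$ always holds. We want $H(2,c)$ with $c$ independent of $D$.

\begin{lem}\label{halving}
Let $q \geq 1$. If $H(q+1,b)$ and $H(q,c)$ hold, then so does $H(q, b + \lceil c/q \rceil)$.
\end{lem}
\begin{proof}
Fix $R \geq 1$, and put $m = \lceil c/q \rceil$ and $T = 2DR$. All neighborhoods in this proof are taken with respect to $\delta$.

Apply $H(q,c)$ at scale $R+2T$, and collect the $c$ sets into $m$ groups of at most $q$. This gives
$$X = E \cup G_1 \cup \dots \cup G_m,$$
where $E$ is a union of $q$ sets which are $R$-small for $\rho$, and each $G_i$ is a union of $q$ sets which are $(R+2T)$-small for $\delta$. By Lemma \ref{basic}(1) and (3), each $N_T(G_i)$ is a union of $q$ sets which are $R$-small for $\rho$.

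For $0 \leq t \leq D$ and $1 \leq i \leq m$ define
$$L_{t,i} = \{ x : 2tR < \delta(x,G_i) \leq (2t+1)R \}, \qquad Y_t = X \setminus \bigcup_{i=1}^m L_{t,i}.$$
For fixed $i$, the walls $L_{0,i}, \dots , L_{D,i}$ are at mutual $\delta$-distances greater than $R$.

We claim that each $Y_t$ is a union of $q$ sets which are $R$-small for $\rho$. For $x \in Y_t$ let $i(x)$ be the least $i$ with $\delta(x,G_i) \leq 2tR$, and let $i(x) = m+1$ if there is none. Suppose $x,y \in Y_t$ and $\delta(x,y) \leq R$. If $\delta(x,G_i) \leq 2tR$, then $\delta(y,G_i) \leq (2t+1)R$, and since $y \notin L_{t,i}$ we get $\delta(y,G_i) \leq 2tR$. By symmetry $i(x) = i(y)$. So the level sets of $i(\cdot)$ are more than $R$ apart for $\delta$, and hence for $\rho$. The level set of $i \leq m$ lies in $N_T(G_i)$, and that of $m+1$ lies in $E$. Each level set is therefore a union of $q$ sets which are $R$-small for $\rho$. Let $Y_t^j$ be the union of the $j$-th of these sets over all level sets. Then $Y_t = Y_t^1 \cup \dots \cup Y_t^q$, and the claim follows. Choose $M$ so that, for $\rho$, all $R$-components of all the sets $Y_t^j$ have diameter at most $M$.

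Now apply $H(q+1,b)$ at scale $M+2R$ to write
$$X = A_1 \cup \dots \cup A_{q+1} \cup B_1 \cup \dots \cup B_b,$$
where the $A_j$ are $(M+2R)$-small for $\rho$ and the $B_j$ are $(M+2R)$-small for $\delta$. We will eliminate $A_{q+1}$. Let $\mathcal{P}$ be the family of its $R$-components for $\rho$, and let $K$ bound their $\rho$-diameters. Cover $X$ by sets $Z_0, \dots , Z_D$ which are $(R+2K)$-small for $\delta$. For each $P \in \mathcal{P}$ choose $t(P)$ such that $P$ meets $Z_{t(P)}$. Since $\delta \leq \rho$, we have $P \subset N_K(Z_{t(P)})$. For $1 \leq j \leq q$ and $1 \leq i \leq m$ put
$$F_j = \bigcup_{P \in \mathcal{P}} \big( P \cap Y^j_{t(P)} \big), \qquad C_i = \bigcup_{P \in \mathcal{P}} \big( P \cap L_{t(P),i} \big).$$
These sets cover $A_{q+1}$.

An $R$-chain for $\rho$ in $F_j$ stays in a single $P$, hence in $Y^j_{t(P)}$, and so has $\rho$-diameter at most $M$. By Lemma \ref{basic}(2), $A_j \cup F_j$ is $R$-small for $\rho$. Next,
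$$C_i \subset \bigcup_{t=0}^D \big( L_{t,i} \cap N_K(Z_t) \big).$$
For $\delta$, the terms on the right are more than $R$ apart, and each is $R$-small by Lemma \ref{basic}(1). So $C_i$ is $R$-small for $\delta$. The $q$ sets $A_j \cup F_j$ and the $b+m$ sets $B_j$, $C_i$ give the required cover.
\end{proof}

\begin{thm}\label{twometrics}
Let $\delta \leq \rho$ be metrics on $X$. Suppose that $\delta$ has bounded geometry, $\asdim(X,\delta) < \infty$ and $\asdim(X,\rho) \leq n$, where $n \geq 1$. Then for every $R$, $X$ is a union of two sets which are $R$-small for $\rho$ and $2^n$ sets which are $R$-small for $\delta$.
\end{thm}
\begin{proof}
Suppose $q \geq 2$ and $H(q+1,b)$ holds. Let $c$ be the least integer for which $H(q,c)$ holds. It exists because $H(q,D+1)$ holds. By Lemma \ref{halving},
$$c \leq b + \lceil c/q \rceil \leq b + (c+1)/2,$$
so $c \leq 2b+1$. Thus $H(q+1,b)$ implies $H(q,2b+1)$. The hypothesis on $\rho$ is $H(n+1,0)$, and after $n-1$ steps we reach $H(2,2^{n-1}-1)$.
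\end{proof}

We record the form in which this will be used.

\begin{cor}\label{cover}
Let $(X,d)$ have bounded geometry and finite dimensional Rips graphs. For every $r$ there is $c(r) \geq 1$ such that for every $R \geq r$ we can write $X = A \cup A' \cup W$, where $A$ and $A'$ are $R$-small for $d_r$, and $W$ is a union of $c(r)$ sets which are $R$-small for $d$.
\end{cor}
\begin{proof}
Apply Theorem \ref{twometrics} to $\rho = d_r$ and $\delta = d_R$. The metric $d_R$ has bounded geometry because $d \leq d_R$. The number $2^n$ depends only on $r$, and a set which is $R$-small for $d_R$ is $R$-small for $d$.
\end{proof}

\begin{thm}\label{apc}
If $X$ has bounded geometry and finite dimensional Rips graphs, then $\trasdim X \leq \omega+1$. In particular $X$ has asymptotic property C.
\end{thm}
\begin{proof}
The sets $A$ and $A'$ in Corollary \ref{cover} are $r$-small for $d$.
\end{proof}

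The converse holds one ordinal lower.

\begin{prop}
If $X$ has bounded geometry and $\trasdim X \leq \omega$, then $X$ has finite dimensional Rips graphs.
\end{prop}
\begin{proof}
Fix $r$ and the corresponding $c$. Given $R$, write $X = A \cup W$, where $A$ is $r$-small and $W$ is a union of $c$ sets which are $3R$-small. By Lemma \ref{basic}(1) and (3), $N_R(W)$ is a union of $c$ sets which are $R$-small for $d_r$. If $x,y \notin N_R(W)$ and $d_r(x,y) \leq R$, then a shortest $r$-chain from $x$ to $y$ misses $W$. So each $R$-component of $X \setminus N_R(W)$ for $d_r$ lies in an $r$-component of $A$. These have bounded $d_r$-diameter by Lemma \ref{basic}(3). Hence $\asdim(X,d_r) \leq c$.
\end{proof}

\section{Finite Decomposition Complexity}
The covers of section 3 change with $R$, while FDC asks for one decomposition at scale $r$ which serves all $R$. We obtain it from the level sets of a single function.

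\begin{lem}\label{lacunary}
Let $1 \leq M_0 \leq M_1 \leq \dots$ and put $S_n = 100^n M_{n-1}$. Let $(X,\rho)$ be a metric space, and for $n \geq 1$ let $u_n : X \to [0,1]$ be $(1/S_n)$-Lipschitz. Then there is a $1$-Lipschitz function $f : X \to \mathbb{R}$ such that for all $n$ and all $x,y \in X$,
$$\rho(x,y) \leq M_n \ \text{ and } \ |f(x)-f(y)| \leq 10^{n-1} \implies |u_n(x)-u_n(y)| < 1/3.$$
\end{lem}
\begin{proof}
Choose a base point in each class of points at finite distance from each other. With $x_0$ the base point of the class of $x$, let
$$f(x) = \sum_{m=1}^\infty 10^m \big( u_m(x) - u_m(x_0) \big).$$
Since $\sum_m 10^m/S_m < 1$, the series converges and $f$ is $1$-Lipschitz. Let $x,y$ be as in the statement. For $m > n$, the $m$-th term differs at $x$ and $y$ by at most $10^m M_n/S_m \leq 10^{-m}$. Hence
$$10^n |u_n(x)-u_n(y)| \leq 10^{n-1} + \sum_{m=1}^{n-1} 10^m + \sum_{m>n} 10^{-m} < 10^n/3. \qedhere$$
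\end{proof}

\begin{thm}\label{omega}
If $X$ is a metric space with $\trasdim X \leq \omega$, then for every $r$, $X$ is $r$-decomposable over a family of finite asymptotic dimension. In particular $X$ has FDC.
\end{thm}
\begin{proof}
Fix $r \geq 1$ and the corresponding $c$. Let $M_0 = 1$. Given $M_{n-1}$, put $S_n = 100^n M_{n-1}$ and write $X = A_n \cup W_n$, where $A_n$ is $r$-small and $W_n$ is a union of $c$ sets which are $3S_n$-small. Choose $M_n \geq M_{n-1}$ so that the $r$-components of $A_n$ have diameter at most $M_n - r$. Let $f$ be given by Lemma \ref{lacunary} for the functions
$$u_n(x) = \min \{ 1, d(x,W_n)/S_n \}.$$
The sets $f^{-1}[kr,(k+1)r)$ with $k$ even are more than $r$ apart, and so are those with $k$ odd. Hence $X$ is $r$-decomposable over the family $\mathcal{P}$ of $r$-components of these sets.

Let $P \in \mathcal{P}$ and $10^{n-1} \geq r$. We claim that
\begin{equation}\label{dichotomy}
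P \subset N_{S_n}(W_n) \quad \text{or} \quad \diam P \leq M_n.
\end{equation}
If the first alternative fails, then some $x \in P$ has $u_n(x) = 1$, and so $x \in A_n$. Let $Q$ be the $r$-component of $x$ in $A_n$. Suppose $y \in P$ is within $r$ of $Q$. Then $d(x,y) \leq M_n$, so $u_n(y) > 2/3$ by Lemma \ref{lacunary}. Thus $y \in A_n$, and therefore $y \in Q$. Induction along $r$-chains in $P$ gives $P \subset Q$, which proves \eqref{dichotomy}.

By Lemma \ref{basic}(1), $N_{S_n}(W_n)$ is a union of $c$ sets which are $S_n$-small. So in both cases of \eqref{dichotomy}, $P$ is a union of $c$ sets which are $S_n$-small, with a diameter bound independent of $P$. Since $S_n \to \infty$, we get $\asdim \mathcal{P} \leq c-1$. By Theorem \ref{gty}(1), $\mathcal{P}$ has FDC. As $r$ was arbitrary, $X$ has FDC.
\end{proof}

Corollary \ref{cover} leaves two sets outside $W$ rather than one. We separate them with a second function, which is Lipschitz only along the Rips graph.

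\begin{thm}\label{fdc}
If $X$ has bounded geometry and finite dimensional Rips graphs, then $X$ has FDC.
\end{thm}
\begin{proof}
Choose positive integers $r_n \leq n$ so that every positive integer occurs infinitely often among the $r_n$. Let $M_0 = 1$. Given $M_{n-1}$, put $S_n = 100^n M_{n-1}$ and apply Corollary \ref{cover} with $r = r_n$ and $R = 3S_n$ to get
$$X = A_n \cup A_n' \cup W_n.$$
Let $A_n^+ = \{ x : d_{r_n}(x,A_n) \leq S_n \}$. By Lemma \ref{basic}(1) this set is $S_n$-small for $d_{r_n}$. Choose $M_n \geq M_{n-1}$ so that the $r_n$-components of $A_n^+$ and of $A_n'$ have $d_{r_n}$-diameter at most $M_n - r_n$.

Let $f$ be given by Lemma \ref{lacunary} for the metric $d$ and the functions
$$u_n(x) = \min\{1, d(x,W_n)/S_n\}.$$
Fix $w$, and let $\mathcal{Y}$ be the family of preimages under $f$ of sets of diameter at most $w$. By Theorem \ref{gty}(3), it is enough to show that $\mathcal{Y}$ has FDC.

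Fix an integer $r \geq 1$. Define $v_n(x) = \min\{1, d_r(x,A_n)/S_n\}$ if $r_n = r$, and $v_n = 0$ otherwise. Let $g$ be given by Lemma \ref{lacunary} for the metric $d_r$ and the functions $v_n$. If $d(x,y) \leq r$, then $d_r(x,y) \leq r$ and so $|g(x)-g(y)| \leq r$. Splitting by the parity of $k$ as before, we see that $\mathcal{Y}$ is $r$-decomposable over the family $\mathcal{P}$ of $r$-components of the sets
$$Y \cap g^{-1}[kr,(k+1)r), \qquad Y \in \mathcal{Y}, \ k \in \mathbb{Z}.$$

Let $P \in \mathcal{P}$, and let $n$ satisfy $r_n = r$ and $10^{n-1} \geq \max\{r,w\}$. We show that \eqref{dichotomy} holds for the metric $d$. If its first alternative fails, choose $x \in P$ with $u_n(x) = 1$. Put $E = A_n^+$ if $v_n(x) \leq 1/2$, and $E = A_n'$ otherwise.

Let $y \in P$ with $d_r(x,y) \leq M_n$. Then also $d(x,y) \leq M_n$, so Lemma \ref{lacunary} gives
$$u_n(y) > 2/3 \quad \text{and} \quad |v_n(y)-v_n(x)| < 1/3.$$
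If $v_n(x) \leq 1/2$, then $v_n(y) < 1$ and so $y \in A_n^+$. If $v_n(x) > 1/2$, then $y$ lies in neither $A_n$ nor $W_n$, and so $y \in A_n'$. In both cases $y \in E$.

In particular $x \in E$. Let $Q$ be the $r$-component of $x$ in $E$. A point $y \in P$ within $r$ of $Q$ has $d_r(x,y) \leq M_n$, so it lies in $E$ and hence in $Q$. Induction along $r$-chains gives $P \subset Q$, and \eqref{dichotomy} follows.

There are infinitely many such $n$, and for each of them $N_{S_n}(W_n)$ is a union of $c(r)$ sets which are $S_n$-small for $d$. As in Theorem \ref{omega}, $\asdim \mathcal{P} \leq c(r)-1$, so $\mathcal{P}$ has FDC. Since $r$ was arbitrary, $\mathcal{Y}$ has FDC.
\end{proof}

\section{Solvable Groups and Box Spaces}
By a \textit{family of metric groups} we mean a family of groups, each with a finite valued left-invariant metric. Word metrics for generating sets of bounded size give a family of bounded geometry.

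\begin{prop}\label{abelian}
A family of abelian metric groups with bounded geometry has finite dimensional Rips graphs. Hence it has asymptotic property C and FDC.
\end{prop}
\begin{proof}
Fix $r$, and let $V$ bound the cardinality of the balls of radius $r$. Each connected component of the Rips graph is a Cayley graph $\Gamma$ of an abelian group with at most $V$ generators. In $\mathbb{Z}^V$ with the $\ell^1$ metric, a ball of radius $2R$ is covered by $5^V$ balls of radius $R$, by the usual volume estimate. Balls in $\Gamma$ are images of balls in $\mathbb{Z}^V$, so the same holds in $\Gamma$.

Given $R$, choose a maximal set $\Lambda \subset \Gamma$ with mutual distances greater than $2R$. A ball of radius $8R$ is covered by $5^{3V}$ balls of radius $R$, so it contains at most $5^{3V}$ points of $\Lambda$. We can therefore color $\Lambda$ greedily with $5^{3V}$ colors so that points of the same color are more than $5R$ apart. For each color, the union of the balls of radius $2R$ about its points has $R$-components of diameter at most $4R$. These unions cover $\Gamma$. So the Rips graph of the family has asymptotic dimension less than $5^{3V}$. Now apply Theorems \ref{apc} and \ref{fdc}.
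\end{proof}

\begin{thm}\label{solvable}
Let $\mathcal{G}$ be a family of metric groups with bounded geometry. If the groups in $\mathcal{G}$ are solvable of derived length at most $\ell$, then $\mathcal{G}$ has FDC.
\end{thm}
\begin{proof}
We use induction on $\ell$, the case $\ell = 0$ being trivial. For $G \in \mathcal{G}$ let $G'$ be the commutator subgroup, with the restricted metric. Give $G/G'$ the metric
$$d(xG',yG') = \min_{h \in G'} d(x,yh).$$
The families $\{G'\}$ and $\{G/G'\}$ both have bounded geometry. The first has FDC by the induction hypothesis, and the second by Proposition \ref{abelian}.

The quotient maps $G \to G/G'$ are $1$-Lipschitz. The preimage of a set of diameter at most $w$ lies in $N_w(xG')$ for some $x \in G$, and $xG'$ is isometric to $G'$. So the family of these preimages coarsely embeds into $\{G'\}$. Theorem \ref{gty}(2) and (3) finish the proof.
\end{proof}

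Let $G$ be a group with a finite generating set, and let $N_1 \supset N_2 \supset \dots$ be normal subgroups of finite index with trivial intersection. The corresponding \textit{box space} is the disjoint union of the groups $G/N_i$ with the induced word metrics, placed at finite distances which tend to infinity.

\begin{cor}
Every box space of a finitely generated virtually solvable group has FDC.
\end{cor}
\begin{proof}
Let $H$ be a solvable subgroup of finite index in $G$, and choose $t$ with $G = N_t(H)$. The images of $H$ in the groups $G/N_i$, with the restricted metrics, form a family with FDC by Theorem \ref{solvable}. Every point of $G/N_i$ is within $t$ of the image of $H$, so $\{G/N_i\}$ has FDC by Theorem \ref{gty}(2). For each $r$, the box space is a union of one bounded set and all but finitely many $G/N_i$, at mutual distances greater than $r$. Hence it has FDC.
\end{proof}

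A box space contains isometric copies of all balls in $G$, so by compactness its asymptotic dimension is at least that of $G$. The box spaces of $\mathbb{Z} \wr \mathbb{Z}$ are therefore infinite dimensional and have FDC. The bound on the derived length in Theorem \ref{solvable} cannot be dropped. The kernel of $SL_3(\mathbb{Z}) \to SL_3(\mathbb{Z}/p)$ has property (T), so its images modulo the powers of a prime $p$ are finite $p$-groups which form expanders.

\medskip

\end{document}
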